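\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amsthm,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\net}{net}
\DeclareMathOperator{\cost}{cost}

\title{Security Games with Many Attacker Types:\\ How Far Equilibrium Computation Stays Combinatorial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{security game}, a defender covers a set of targets chosen from a set system $\E$. Xu (2016) proved that when the attacker has known payoffs and strikes one target, computing the minimax equilibrium and computing the best or worst Nash equilibrium are both polynomial-time equivalent to combinatorial optimization over $\E$. We study this equivalence for attackers who have several possible types and strike several targets.

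First, when $\E$ is a uniform matroid, we compute an exact Bayes--Nash equilibrium, and even the best or the worst one, in polynomial time for any number of types and attacks. This solves an open problem of Conitzer. The same problem is PPAD-hard for partition matroids. Second, we determine the attackers for which the equivalence holds for \emph{every} $\E$. For zero-sum games it always holds. For finding one Nash equilibrium it holds for one type with any number of attacks, and for two types with one attack each; every other case is PPAD-hard even when $\E$ is listed explicitly. For the best or worst equilibrium, every case other than Xu's is NP-hard.
\end{abstract}

\section{Introduction}
A security agency rarely knows whom it is facing. Different adversaries value targets differently, and some can strike several targets at once. The standard model for this situation is the \emph{Bayesian security game}, in which the attacker's type is drawn from a known distribution. Such models go back to the early work on airport security \cite{paruchuri}, but their complexity is much less understood than that of games with one known attacker.

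For one attacker striking one target, Xu \cite{xu} gave a general answer. Let $\E$ be the family of sets that the defender can cover. The \emph{defender best response} (DBR) problem asks for a member of $\E$ of maximum weight, given non-negative weights on the targets. Xu's main theorem states that, for every $\E$, this problem is polynomial-time equivalent to computing a minimax equilibrium, a strong Stackelberg equilibrium, and the defender's best or worst Nash equilibrium. He left Bayesian attackers and multiple attacks for future work.

With many types or many attacks, Stackelberg equilibria are NP-hard to compute even when the defender may cover any $d$ targets \cite{kcp,lck}. For Nash equilibria with many types, even this simplest set system has been unresolved. Conitzer asked in 2015 whether it admits a polynomial-time algorithm, and posted the question as open in October 2026 \cite{conitzer}.

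\subsection{Our Results}
An \emph{attacker profile} $(k_1,\dots,k_m)$ means that there are $m$ types and type $t$ attacks $k_t$ targets. Xu's theorem concerns the profile $(1)$.

Our first result, Theorem \ref{thm:uniform}, answers Conitzer's question. If the defender may cover any $d$ targets, then an exact Nash equilibrium can be computed in polynomial time, with the profile part of the input. So can the best and the worst equilibrium. Thus the Nash part of Xu's theorem extends in full for uniform matroids. It does not extend to partition matroids, where finding any equilibrium is PPAD-hard (Proposition \ref{prop:partition}).

Our second result, Theorem \ref{thm:general}, settles the equivalence over arbitrary $\E$ for every profile. The table summarizes both results. The hardness entries hold when $\E$ is an explicit list, so that DBR is trivial.

\begin{center}
\begin{tabular}{ll|ccc}
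Set system & Profile & Zero-sum & One equilibrium & Best or worst\\ \hline
uniform matroid & any & polynomial & polynomial & polynomial\\ \hline
arbitrary & $(1)$ \cite{xu} & $\equiv$ DBR & $\equiv$ DBR & $\equiv$ DBR\\
arbitrary & $(k)$, $k\ge2$ & $\equiv$ DBR & $\equiv$ DBR (cf.\ \cite{ws}) & NP-hard\\
arbitrary & $(1,1)$ & $\equiv$ DBR & $\equiv$ DBR & NP-hard\\
arbitrary & every other & $\equiv$ DBR & PPAD-hard & NP-hard
\end{tabular}
\end{center}

\subsection{Related Work}
For uniform matroids, Korzhyk, Conitzer and Parr \cite{kcp} compute a Nash equilibrium in polynomial time against one type with many attacks. Li, Conitzer and Korzhyk \cite{lck} give an algorithm for many types, without a polynomial bound on its running time. They also study interchangeability of equilibria (see also \cite{conitzer}), and Lemma \ref{lem:exchange} is a statement of that kind. For general $\E$, the closest work is by Wang and Shroff \cite{ws}. They treat one type with several attacks, including zero-sum games, and state a reduction from finding one Nash equilibrium to optimization over $\E$. We include a proof of that case because it follows from the same lemma as the case of two types.

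Our algorithm for uniform matroids reduces the game to a sequence of monotone flow problems. Each of these can be written as a fixed point problem for an $\ell_1$-contraction. Very recently, Fan and Kim \cite{fk} solved in polynomial time the $\ell_1$-contractions arising from the ARRIVAL problem, and two preprints \cite{lp,l1} announce polynomial-time algorithms for all $\ell_1$-contractions. We therefore do not claim the tractability of the flow subproblem (Proposition \ref{prop:flow}) as new. We give a short direct proof so that our results do not depend on these preprints. It charges each unsuccessful round to one coordinate of the unknown solution, and a related accounting appears in \cite{lp}. Its inner step is a form of push--relabel \cite{gt}.

In Section \ref{sec:general}, the bisection over zero-sum games follows the method of Adsul et al.\ \cite{agms} for rank-one games, and the rescaling of attack probabilities comes from Korzhyk et al.\ \cite{kykct}. The hardness proofs use Mehta's idea \cite{mehta} of simulating a circuit by a parametric linear program.

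\section{Preliminaries}
All data are rational, and running times are measured in the length of their binary encoding. We write $\clip(p)=\min\{1,\max\{0,p\}\}$ and $y(S)=\sum_{i\in S}y_i$.

\subsection{Optimization via Oracles}
\begin{theorem}[\cite{gls}, Chapters 4 and 6]\label{thm:gls}
(i) Suppose a pointed polyhedron is defined by inequalities of polynomial encoding length, and an oracle finds a violated one whenever it exists. Then, for a linear program over it with finite optimum, an optimal vertex and an optimal dual solution of polynomial support can be found in oracle-polynomial time.
(ii) A concave function on $\RR^n$ given by an evaluation oracle can be maximized over $[0,1]^n$ to additive error $\eps$ in oracle-polynomial time, with $\eps$ given in binary.
\end{theorem}

\begin{theorem}[\cite{schrijver}, Chapter 13]\label{thm:gap}
There is a polynomial $\Gamma$ such that a system $Az\le h$ of encoding length at most $L$ is feasible whenever $Az\le h+2^{-\Gamma(L)}\mathbf 1$ is feasible.
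\end{theorem}

\subsection{Two Hard Fixed Point Problems}
A \emph{linear circuit} has real inputs, rational constants, and gates for addition, maximum, and multiplication by a rational. It can also compute $\min$ and $\clip$.

\begin{theorem}[\cite{mehta}]\label{thm:mehta}
Given a linear circuit computing a map $F:[0,1]^2\to[0,1]^2$, it is PPAD-hard to find an exact fixed point of $F$.
\end{theorem}

An instance of \textsc{Pure-Circuit} has nodes and gates, and each node is an output of exactly one gate. A solution gives each node a value in $\{0,1,\bot\}$ subject to two rules. A NOR gate has two inputs, and its output must be $1$ if both are $0$, and $0$ if either is $1$. A PURIFY gate has one input and two outputs. At least one output must lie in $\{0,1\}$, and both must equal the input if the input lies in $\{0,1\}$.

\begin{theorem}[\cite{pure}]\label{thm:pure}
\textsc{Pure-Circuit} is PPAD-complete.
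\end{theorem}

\section{The Model of Bayesian Security Games}
\subsection{Strategies and Payoffs}
There are $n$ targets. The defender's pure strategies form a set $\E\subseteq\{0,1\}^n$, and a mixed strategy has a vector $x$ of coverage probabilities in $\PP=\operatorname{conv}\E$. The attacker has type $t\in[m]$ with probability $\pi_t>0$. Type $t$ attacks $k_t$ distinct targets, where $1\le k_t\le n$. His attack probabilities form a vector $y_t$ in $Q_t=\{y\in[0,1]^n:\sum_i y_i=k_t\}$. Target $i$ is attacked with total probability $Y_i=\sum_t\pi_ty_{ti}$. The utilities of the defender and of type $t$ are
\[
U^d=\sum_iY_i\,(c_i+a_ix_i),\qquad U^t=\sum_i y_{ti}\,u_{ti},\quad\text{where } u_{ti}=\rho_{ti}-b_{ti}x_i .
\]
As in \cite{xu}, coverage helps the defender and hurts the attacker: $a_i>0$ and $b_{ti}>0$, unless we say otherwise. As in \cite{conitzer,lck}, the defender's payoffs do not depend on the type. The game is \emph{zero-sum} if $\rho_{ti}=-c_i$ and $b_{ti}=a_i$ for all $t,i$.

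\subsection{Equilibria and Best Responses}
A (Bayes--)\emph{Nash equilibrium} is a pair $(x,y)$ in which $x$ maximizes $U^d$ over $\PP$ and each $y_t$ maximizes $U^t$ over $Q_t$. The \emph{best} and \emph{worst} equilibria maximize and minimize $U^d$. The DBR problem is to find $\arg\max_{e\in\E}w\cdot e$, given $w\ge0$.

By linear programming duality, $y_t\in Q_t$ is a best response if and only if there is a threshold $\theta_t$ such that, for all $i$,
\begin{equation}\label{eq:att}
(y_{ti}\le0\ \text{ or }\ u_{ti}\ge\theta_t)\quad\text{and}\quad(y_{ti}\ge1\ \text{ or }\ u_{ti}\le\theta_t).
\end{equation}
The \emph{uniform matroid} of rank $d\le n$ has $\PP=\{x\in[0,1]^n:\sum_ix_i\le d\}$. Here $x\in\PP$ is a best response if and only if there is $\lambda\ge0$, with $\lambda=0$ if $\sum_ix_i<d$, such that, for all $i$,
\begin{equation}\label{eq:def}
(x_i\le0\ \text{ or }\ a_iY_i\ge\lambda)\quad\text{and}\quad(x_i\ge1\ \text{ or }\ a_iY_i\le\lambda).
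\end{equation}
Points of this polytope and of $Q_t$ can be decomposed into pure strategies in polynomial time \cite{gls}.

\section{Bayesian Games over Uniform Matroids are Tractable}\label{sec:uniform}
\begin{theorem}\label{thm:uniform}
Let $\E$ be a uniform matroid of rank $d$, and let the profile be part of the input.
\begin{enumerate}
\item[(a)] An exact Nash equilibrium with $\sum_ix_i=d$ can be computed in deterministic polynomial time. This holds even if we only assume $a_i\ge0$ and $b_{ti}\ge0$.
\item[(b)] If all $a_i$ and $b_{ti}$ are positive, the best and the worst Nash equilibrium can be computed in deterministic polynomial time.
\end{enumerate}
\end{theorem}

Part (a) with all $k_t=1$ is the problem of \cite{conitzer}. The idea is to fix the defender's threshold $\lambda$. The game then becomes a market in which target $i$ absorbs $\lambda/a_i$ units of attack and its coverage acts as a price. We solve a smoothed version of this market, search over $\lambda$, and remove the smoothing with a linear program.

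\subsection*{Solving Monotone Networks}
A \emph{monotone network} is a loopless digraph $(V,A)$ with $A\neq\emptyset$, parameters $0<\eta\le1\le\Lambda$, and the following functions.
\begin{itemize}
\item Each arc $e=(u,v)$ has $f_e:\RR^2\to[0,1]$, non-decreasing in its first argument and non-increasing in its second.
\item Each node $v$ has $g_v:\RR\to\RR$, with $|g_v(0)|\le\Lambda$ and $g_v(p')-g_v(p)\ge\eta(p'-p)$ for $p'\ge p$.
\end{itemize}
All these functions are $\Lambda$-Lipschitz in each argument and can be evaluated exactly in polynomial time. For a flow $z\in[0,1]^A$, let $\net_z(v)$ be the inflow minus the outflow at $v$. Potentials $p\in\RR^V$ induce the flow $f(p)$ with entries $f_e(p_u,p_v)$. We seek a zero of the map
\[
D_v(p)=g_v(p_v)-\net_{f(p)}(v).
\]

\begin{proposition}\label{prop:flow}
For all $p,p'$,
\begin{equation}\label{eq:stable}
\eta\|p-p'\|_1\le\|D(p)-D(p')\|_1 .
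\end{equation}
The map $D$ has a unique zero $q$. For $0<\delta<1$, a point within $\ell_\infty$-distance $\delta$ of $q$ can be found in time polynomial in the size of the network and $\log(\Lambda/(\eta\delta))$.
\end{proposition}

Put $R=(\Lambda+|A|)/\eta$. Then every flow $z\in[0,1]^A$ satisfies
\begin{equation}\label{eq:boundary}
g_v(-R)\le\net_z(v)\le g_v(R).
\end{equation}
Consider a box $B=\prod_vB_v$ with sides $B_v=[\ell_v,h_v]$. A flow $z$ \emph{fits} $B$ if $f_e(\ell_u,h_v)\le z_e\le f_e(h_u,\ell_v)$ for every arc $e=(u,v)$. The box is \emph{balanced} if some fitting flow satisfies
\begin{equation}\label{eq:balanced}
g_v(\ell_v)\le\net_z(v)\le g_v(h_v)\qquad\text{for all }v.
\end{equation}
The proof of the proposition rests on two lemmas. The first finds a balanced box in any small grid.

\begin{lemma}\label{lem:box}
Given, for each $v$, an explicit subdivision of $[-R,R]$ into intervals, we can find in polynomial time a balanced box whose sides are among these intervals.
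\end{lemma}
\begin{proof}
We maintain a box for which some fitting flow satisfies the left inequalities of \eqref{eq:balanced}. By \eqref{eq:boundary}, the product of the lowest intervals is such a box. Among these flows, find by linear programming one that minimizes $\sum_{e=(u,v)}|z_e-f_e(h_u,h_v)|$. If it also satisfies the right inequalities, stop.

Otherwise $\net_z(v)>g_v(h_v)$ for some $v$, and $h_v<R$ by \eqref{eq:boundary}. Every arc $e=(v,w)$ has $z_e\ge f_e(h_v,h_w)$. Indeed, if not, a small increase of $z_e$ would preserve all constraints and reduce the objective. Likewise every arc $e=(u,v)$ has $z_e\le f_e(h_u,h_v)$. Replace $B_v$ by the next interval, whose lower end is $h_v$. These inequalities and monotonicity show that $z$ fits the new box and satisfies its left inequalities. Sides only move up, so the number of steps is at most the total number of intervals.
\end{proof}

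The second lemma says that a balanced box is either close to the zero, or has a long side containing the corresponding coordinate of the zero. Put $\kappa=\Lambda|A|/\eta\ge1$.

\begin{lemma}\label{lem:near}
Let $D(q)=0$, let $B$ be balanced, and let $\gamma>0$. Suppose that every side $B_v$ containing $q_v$ has length at most $\gamma$. Then $\operatorname{dist}(q_v,B_v)\le\kappa\gamma$ for every $v$.
\end{lemma}
\begin{proof}
Let $z$ witness that $B$ is balanced, and let $S=\{v:q_v>h_v\}$. Every $v\notin S$ has $q_v\le\ell_v+\gamma$. Hence an arc $e=(u,v)$ leaving $S$ has $f_e(q_u,q_v)\ge f_e(h_u,\ell_v)-\Lambda\gamma\ge z_e-\Lambda\gamma$. Similarly, an arc entering $S$ has $f_e(q_u,q_v)\le z_e+\Lambda\gamma$. Arcs inside $S$ cancel in the following sums, so
\[
\sum_{v\in S}g_v(q_v)=\sum_{v\in S}\net_{f(q)}(v)\le\sum_{v\in S}\net_z(v)+|A|\Lambda\gamma\le\sum_{v\in S}g_v(h_v)+|A|\Lambda\gamma .
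\]
Thus $\sum_{v\in S}(q_v-h_v)\le\kappa\gamma$. The set $\{v:q_v<\ell_v\}$ is handled symmetrically.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flow}]
Let $\sigma_v=\operatorname{sign}(p_v-p'_v)$. Then
\[
\sum_v\sigma_v\big(D_v(p)-D_v(p')\big)=\sum_v|g_v(p_v)-g_v(p'_v)|+\sum_{e=(u,v)}(\sigma_u-\sigma_v)\big(f_e(p_u,p_v)-f_e(p'_u,p'_v)\big).
\]
If $\sigma_u>\sigma_v$, then $p_u\ge p'_u$ and $p_v\le p_v'$, so the term of $e$ is non-negative. The case $\sigma_u<\sigma_v$ is symmetric. This proves \eqref{eq:stable}, and with it uniqueness. A zero $q\in[-R,R]^V$ exists by \eqref{eq:boundary} and the Poincar\'e--Miranda theorem.

Let $\delta_1=\delta/(2\kappa)$ and $\delta_2=\delta_1/\kappa$. Start with the single interval $[-R,R]$ for each node. In each round, find a balanced box by Lemma \ref{lem:box}. If all its sides have length at most $\delta_1$, output a corner. By Lemma \ref{lem:near}, that corner is within $\kappa\delta_1+\delta_1\le\delta$ of $q$. Otherwise, refine the subdivisions by bisecting every side of the box.

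Consider a round that does not stop. Either some side containing $q_v$ is longer than $\delta_2$, or, by Lemma \ref{lem:near}, every side $B_v$ is within $\delta_1$ of $q_v$ and some side is longer than $\delta_1$. In both cases we bisect a side $B_v$ of some length $h>\delta_2$ with $\operatorname{dist}(q_v,B_v)\le h$. For each $v$ and each length $h=2R/2^j$, at most four dyadic subintervals of $[-R,R]$ have this property. Each is bisected at most once. So there are $O(|V|\log(2R/\delta_2))$ rounds. A round adds one midpoint per node, so all subdivisions have polynomial encoding length.
\end{proof}

\subsection*{Reducing Nash Equilibrium to Monotone Networks}
\begin{proof}[Proof of Theorem \ref{thm:uniform}(a)]
Let $H$ be an integer that is at least every $a_i+1$ and every $|\rho_{ti}|+b_{ti}+1$. Let $\eps\in(0,1)$ be a parameter fixed below. For $\lambda\in[-2H,2H]$, build a network with a node of potential $s_t$ for each type, a node of potential $p_i$ for each target, and all arcs $(t,i)$. Write
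\[
x_i=\clip(p_i),\qquad y_{ti}=\clip\Big(\frac{\rho_{ti}-b_{ti}x_i+s_t}{\eps}\Big),
\]
and define
\[
f_{ti}=\pi_ty_{ti},\qquad g_t(s_t)=\pi_t(\eps s_t-k_t),\qquad g_i(p_i)=\frac{\lambda+p_i-\clip(p_i)+\eps p_i}{a_i+\eps}.
\]
This is a monotone network with $\eta=\eps\min_t\pi_t/H$ and $\Lambda=(2H+n)/\eps$. Its zero satisfies
\begin{equation}\label{eq:zero}
\sum_iy_{ti}=k_t-\eps s_t,\qquad (a_i+\eps)Y_i-\lambda=p_i-\clip(p_i)+\eps p_i .
\end{equation}
If $s_t>H$, then $y_{ti}=1$ for all $i$, and if $s_t<-H$, then $y_{ti}=0$ for all $i$. Both contradict \eqref{eq:zero}. Hence $|\sum_iy_{ti}-k_t|\le H\eps$.

\emph{Finding $\lambda$.} Let $X(\lambda)=\sum_ix_i$ at the zero. By \eqref{eq:zero}, $X(-2H)=n$ and $X(2H)=0$. Changing $\lambda$ by $\Delta$ changes $D$ by at most $n|\Delta|/\eps$ in the $\ell_1$ norm. So \eqref{eq:stable} shows that $X$ is $n/(\eps\eta)$-Lipschitz. We bisect, maintaining $X(\lambda^-)\ge d\ge X(\lambda^+)$. At each midpoint, estimate $X$ within $\eps$ by Proposition \ref{prop:flow}. Stop if the estimate is within $2\eps$ of $d$. Otherwise the sign of $X-d$ is known, and we continue. The search stops at the latest when the interval is shorter than $\eps^2\eta/n$. It returns $\lambda$ with $|X(\lambda)-d|\le3\eps$.

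\emph{Rounding.} Put $\theta_t=-s_t$. At the zero, $y_{ti}>0$ implies $u_{ti}\ge\theta_t$, and $y_{ti}<1$ implies $u_{ti}\le\theta_t+\eps$. By \eqref{eq:zero}, $x_i>0$ implies $a_iY_i\ge\lambda-\eps$, and $x_i<1$ implies $a_iY_i\le\lambda+\eps$. Thus the constraints
\begin{equation}\label{eq:feas}
x\in[0,1]^n,\qquad\sum_ix_i=d,\qquad y_t\in Q_t\ \text{ for all }t,
\end{equation}
and one inequality from each disjunction in \eqref{eq:att} and \eqref{eq:def}, hold up to error $3H\eps$. These quantities are Lipschitz in the potentials, with constants whose logarithms are polynomial in the input length and $\log(1/\eps)$. So one more use of Proposition \ref{prop:flow} gives a rational point for which the errors are at most $4H\eps$.

From each disjunction, select an inequality that this point violates by at most $4H\eps$. Together with \eqref{eq:feas}, they form a linear system in $(x,y,\theta,\lambda)$. Its coefficients come from the original game. Its encoding length therefore has a polynomial bound $L$ that depends neither on $\eps$ nor on the selection. Choose $\eps=2^{-\Gamma(L)}/(4H)$ at the outset. By Theorem \ref{thm:gap} the system is feasible, and we solve it exactly. Replacing $\lambda$ by $\max\{\lambda,0\}$ preserves \eqref{eq:def}, so the solution is a Nash equilibrium. Since $\log(1/\eps)$ is polynomial, so is the running time.
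\end{proof}

\subsection*{Finding the Best and the Worst Equilibrium}
The coverage vector just computed supports every equilibrium value of $U^d$.

\begin{lemma}\label{lem:exchange}
Let all $a_i,b_{ti}$ be positive. Let $(x,y)$ be an equilibrium with $\sum_ix_i=d$, and let $(x',y')$ be any equilibrium. Then some equilibrium $(x,y'')$ gives the defender the same utility as $(x',y')$.
\end{lemma}
\begin{proof}
Assume $x\ne x'$. Let $S=\{i:x'_i>x_i\}$ and $T=\{i:x'_i<x_i\}$, and let $Z$ consist of the other targets. We claim that, for every $t$,
\begin{equation}\label{eq:subst}
y'_t(S)\le y_t(S),\qquad y'_t(T)\ge y_t(T).
\end{equation}
If the first inequality fails, there are $i\in S$ with $y'_{ti}>y_{ti}$ and $j\notin S$ with $y'_{tj}<y_{tj}$. Then \eqref{eq:att} gives $u_{tj}\ge u_{ti}>u'_{ti}\ge u'_{tj}\ge u_{tj}$, a contradiction. The second inequality is symmetric.

Let $\lambda,\lambda'$ be the defender's thresholds. The set $T$ is non-empty because $\sum_ix'_i\le d$. By \eqref{eq:def} and \eqref{eq:subst},
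\[
\lambda\sum_{i\in T}1/a_i\le Y(T)\le Y'(T)\le\lambda'\sum_{i\in T}1/a_i ,
\]
so $\lambda\le\lambda'$. If $S\ne\emptyset$, the symmetric chain gives $\lambda'\le\lambda$. If $S=\emptyset$, then $\sum_ix'_i<d$ and $\lambda'=0$. In either case $\lambda=\lambda'$ and both chains are tight. Hence $Y_i=Y'_i=\lambda/a_i$ on $S\cup T$, and \eqref{eq:subst} holds with equality. In particular $y_t(Z)=y'_t(Z)$.

Let $y''_t\in Q_t$ agree with $y_t$ on $S\cup T$ and with $y'_t$ on $Z$. The utilities on $Z$ are the same under $x$ and $x'$. Optimality of $y'_t$ thus gives $\sum_{i\in Z}y'_{ti}u_{ti}\ge\sum_{i\in Z}y_{ti}u_{ti}$, so $y''_t$ is a best response to $x$. Moreover $Y''=Y'$. The vector $x$ satisfies \eqref{eq:def} for $Y'$ and $\lambda$, on $Z$ because it agrees with $x'$, and elsewhere because $a_iY'_i=\lambda$. So $(x,y'')$ is an equilibrium. Both $x$ and $x'$ are best responses to $Y'$, so the utilities agree.
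\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}(b)]
Fix the vector $x$ from part (a). Then \eqref{eq:att}, \eqref{eq:def}, $\lambda\ge0$ and $y_t\in Q_t$ are linear constraints on $(y,\theta,\lambda)$, and $U^d$ is linear in $y$. By Lemma \ref{lem:exchange}, maximizing or minimizing $U^d$ under these constraints gives the best or the worst equilibrium.
\end{proof}

\subsection*{When the Matroid is not Uniform}
\begin{proposition}\label{prop:partition}
Suppose the targets come in pairs, and the defender can cover at most one target of each pair. With the number of types part of the input, finding a Nash equilibrium is PPAD-hard, even if all $k_t=1$.
\end{proposition}
\begin{proof}
Take an instance of \textsc{Pure-Circuit}. We replace its gates by \emph{wires} $(u,v,\tau)$, each from a node $u$ to a node $v$ with a threshold $\tau$. A NOR gate gets a wire of threshold $1/4$ from each input to its output. A PURIFY gate with input $u$ and outputs $v,w$ gets two new nodes $v',w'$ and the wires $(u,v',\frac14)$, $(u,w',\frac12)$, $(v',v,\frac14)$, $(w',w,\frac14)$.

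Each node $v$ has a pair of targets $I_v,O_v$. Write $X_v=x_{O_v}$. For each node $v$ there is a type with utility $-X_v$ at $O_v$. For each wire $(u,v,\tau)$ there is a type with utility $-X_u$ at $O_u$ and $-\tau-x_{I_v}/8$ at $I_v$. All other utilities are $-2-x_i$, so those attacks are never made. The $m$ types are equally likely. Set $a_{O_v}=1$ and $a_{I_v}=m+1$.

In an equilibrium, the defender's weight $a_iY_i$ on $O_v$ lies in $(0,1]$. If some wire $(u,v,\tau)$ has $X_u>\tau+1/8$, its type attacks $I_v$ surely. The weight on $I_v$ then exceeds $1$, and $X_v=0$. If every wire into $v$ has $X_u<\tau$, then $I_v$ is not attacked, and $X_v=1$. Give node $v$ the value $X_v$ if $X_v\in\{0,1\}$, and $\bot$ otherwise. The two implications give the NOR rule. They also give the PURIFY rule, since $[\frac14,\frac38]$ and $[\frac12,\frac58]$ are disjoint. Now apply Theorem \ref{thm:pure}.
\end{proof}

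\section{Bayesian Games over Arbitrary Set Systems}\label{sec:general}
\begin{theorem}\label{thm:general}\leavevmode
\begin{enumerate}
\item[(a)] For every profile and every $\E$, solving zero-sum games over $\E$ is polynomial-time equivalent to DBR over $\E$.
\item[(b)] For the profiles $(k)$ and $(1,1)$ and every $\E$, computing a Nash equilibrium of games over $\E$ is polynomial-time equivalent to DBR over $\E$.
\item[(c)] For every other fixed profile, computing a Nash equilibrium is PPAD-hard.
\item[(d)] For every fixed profile other than $(1)$, computing the best Nash equilibrium and computing the worst one are both NP-hard.
\end{enumerate}
In (a) and (b) the profile may be part of the input. Parts (c) and (d) hold with $\E$ listed explicitly in the input.
\end{theorem}

\subsection*{Reducing DBR to Zero-Sum Games}
Fix any profile. Given weights $w\ge0$, scale them to integers and replace $w_i$ by $2^nw_i+2^{i-1}>0$. The last $n$ bits of $\mathrm{OPT}=\max_{e\in\E}w\cdot e$ now spell out an optimal solution of the original instance. So it suffices to compute $\mathrm{OPT}$.

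For $\xi\in\RR^n$, the zero-sum game with $a_i=w_i$ and $c_i=-w_i\xi_i$ has value
\[
\Phi(\xi)=\max_{x\in\PP}\min_y\sum_iY_iw_i(x_i-\xi_i).
\]
The inner minimum is jointly concave in $(x,\xi)$, so $\Phi$ is concave. Uniformly random attacks give $Y_i=\nu:=\sum_t\pi_tk_t/n$ for all $i$. Hence $\Phi(\xi)+\nu\,w\cdot\xi\le\nu\,\mathrm{OPT}$. Equality holds when $\xi$ is an optimal member of $\E$, because the defender can play $x=\xi$. An equilibrium algorithm evaluates $\Phi$. So Theorem \ref{thm:gls}(ii) finds $\nu\,\mathrm{OPT}$ within $\nu/3$, which determines $\mathrm{OPT}$. This proves one direction of (a) and (b).

\subsection*{Reducing Nash Equilibrium to DBR}
Let $W$ be an explicitly described polytope and $M$ a matrix with $Mw\ge0$ on $W$. Consider
\[
L_\theta(x,w)=(g-\theta h)\cdot w-x^TMw,
\]
where $g,h$ are given vectors, $x\in\PP$ minimizes and $w\in W$ maximizes. The optimal strategies $w$ are obtained by maximizing $(g-\theta h)\cdot w-\tau$ over
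\[
\mathcal R=\{(w,\tau):w\in W,\ \tau\ge e^TMw\text{ for all }e\in\E\}.
\]
As in \cite{xu}, a DBR oracle separates over $\mathcal R$. Theorem \ref{thm:gls}(i) gives an optimal vertex, and the dual multipliers give an optimal $x$ as a distribution over $\E$. Taking $W=\prod_tQ_t$ and $L_\theta=-U^d$ completes the proof of (a). For (b) we vary $\theta$.

\begin{lemma}\label{lem:param}
Let $\beta$ be an affine function and $\theta^-<\theta^+$. Suppose $\beta(w)\ge0$ at every saddle point of $L_{\theta^-}$, and $\beta(w)\le0$ at every saddle point of $L_{\theta^+}$. With a DBR oracle, we can find in polynomial time a value $\theta$ and a saddle point $(x,w)$ of $L_\theta$ with $\beta(w)=0$.
\end{lemma}
\begin{proof}
Each vertex of $\mathcal R$ defines a line $\theta\mapsto(g-\theta h)\cdot w-\tau$, and the optimal value is the upper envelope of these lines. The vertices have polynomial encoding length. So distinct breakpoints of the envelope are more than $\delta$ apart, for a known $\delta>0$ of polynomial encoding length.

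Bisect, keeping an optimal vertex with $\beta\ge0$ at the left end and one with $\beta\le0$ at the right end, until the interval is shorter than $\delta$. The closed interval then contains at most one breakpoint. If it contains one, both vertices are optimal there. If not, both are optimal throughout. Hence both are optimal at the intersection $\theta$ of their lines or, if the lines coincide, at the left end. Take the convex combination of the two vertices with $\beta=0$, and compute an optimal $x$ for this $\theta$.
\end{proof}

\emph{The profile $(k)$.} Drop the type index, and take $W=[0,1]^n$,
\[
L_\theta(x,y)=\sum_i\frac{a_i}{b_i}\,y_i(\rho_i-b_ix_i-\theta),\qquad\beta(y)=\sum_iy_i-k.
\]
At a saddle point, $x$ maximizes $\sum_ia_iy_ix_i$ and $y$ satisfies \eqref{eq:att} with threshold $\theta$. If $\theta$ is below all attacker payoffs then $y=\mathbf 1$, and if it is above them all then $y=\mathbf 0$. So Lemma \ref{lem:param} applies, and it returns a Nash equilibrium.

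\emph{The profile $(1,1)$.} Let $W$ be the probability simplex on the pairs $(t,i)$, and take
\[
L_\theta(x,w)=\sum_{t,i}w_{ti}(\rho_{ti}-b_{ti}x_i)-\theta\sum_iw_{1i},\qquad
\sigma_t(w)=\sum_i\frac{b_{ti}w_{ti}}{\pi_ta_i},\qquad\beta=\sigma_1-\sigma_2 .
\]
Suppose $|\theta|$ exceeds twice the largest absolute attacker payoff. Then a saddle point puts all weight on type $1$ if $\theta<0$, and on type $2$ if $\theta>0$. So Lemma \ref{lem:param} gives a saddle point with $\sigma_1=\sigma_2=:\sigma$, and $\sigma>0$ because $w\neq0$. Set $y_{ti}=b_{ti}w_{ti}/(\sigma\pi_ta_i)$. Each $y_t$ is a probability vector supported on the best targets of type $t$. Also $\sigma a_iY_i=\sum_tb_{ti}w_{ti}$, so $x$ is a best response to $y$. This completes the proof of (b).

\subsection*{Reducing Fixed Points to Nash Equilibrium}
Parts (c) and (d) come from one construction. Let $J\in\{1,2\}$. Call $\phi:[0,1]^J\to\RR^J$ \emph{outward} if, for each $j$, we have $\phi_j(s)<0$ when $s_j=0$ and $\phi_j(s)>0$ when $s_j=1$.

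\begin{lemma}\label{lem:embed}
Fix a profile with $m\ge J$ and $\sum_tk_t>J$. Given a linear circuit for an outward map $\phi$, we can build in polynomial time a game with this profile and an explicit $\E$, in which each equilibrium has a polynomial-time computable label $s\in[0,1]^J$ with $\phi(s)=0$. If $J=1$, we can also ensure the following.
\begin{enumerate}
\item[(i)] If $\phi(s^0)<0$, then some equilibrium has label at least $s^0$.
\item[(ii)] Every equilibrium with $s>1/2$ is strictly better for the defender than every equilibrium with $s<1/2$. Alternatively, we can make it strictly worse.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Step 1: a monotone program.} A \emph{program} is a sequence of gates, each with one or two \emph{terms}. A term is a tuple $(I,\gamma,\mu,j)$, where $I$ is a set of at most two earlier gates, $\gamma\ge0$, $\mu>0$ and $j\in[J]$. Its value is
\[
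\gamma+\mu s_j+\sum_{h\in I}(v_h+s_1),
\]
and the value $v_g$ of a gate is the largest value of its terms. All values are non-negative on $[0,1]^J$. Write $[I]$ for the term $(I,0,1,1)$. A pair of gates $(g^+,g^-)$ \emph{represents} the function $v_{g^+}-v_{g^-}$. We can represent:
\begin{itemize}
\item a constant $\gamma\ge0$, by gates with the terms $(\emptyset,\gamma,1,1)$ and $(\emptyset,0,1,1)$;
\item the input $s_j$, by $(\emptyset,0,2,j)$ and $(\emptyset,0,1,j)$;
\item a negation, by swapping the pair;
\item a copy, by $[g^+]$ and $[g^-]$, so that we may assume that two operands use distinct gates;
\item a sum, by $[g^+,h^+]$ and $[g^-,h^-]$;
\item a maximum, by one gate with the two terms $[g^+,h^-],[h^+,g^-]$ and one with the term $[g^-,h^-]$.
\end{itemize}
Integer multiples are obtained by doubling and adding. To handle rational multipliers, represent the $i$-th gate of the circuit scaled by the product of the denominators of the multipliers among the first $i$ gates. We obtain a program of polynomial size with pairs $(g_j^+,g_j^-)$ representing positive multiples of the $\phi_j$.

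Now append some \emph{terminal} gates. For each $j$, the \emph{test} gate has the terms $(\{g_j^+\},0,1,j)$ and $(\{g_j^-\},0,1,j)$, and the \emph{bias} gate has the single term $(\emptyset,0,1,j)$. One \emph{detector} gate has the terms $(\emptyset,0,2,1)$ and $(\emptyset,\frac12,1,1)$. The first term minus the second has the sign of $\phi_j(s)$ at a test gate, and equals $s_1-\frac12$ at the detector.

\medskip\noindent\textbf{Step 2: a linear program.} Define recursively $\bar p_g=1+\max\{\gamma+\mu+\sum_{h\in I}(\bar p_h+2)\}$, where the maximum is over the terms of $g$. Put $C=2+\max_g\bar p_g$ and $K=\sum_g\bar p_g$. These numbers have polynomial encoding length. The program $\mathrm{LP}(s)$ has a variable $p_g\ge0$ for each gate and a variable $q_g\ge0$ for each non-terminal gate. Writing $z=(p,q)$, it minimizes $\cost(z)=\sum_gp_g$ subject to the rows
\begin{align*}
p_g+\textstyle\sum_{h\in I}q_h&\ge\gamma+|I|C+\mu s_j&&\text{for each term $(I,\gamma,\mu,j)$ of each gate $g$},\\
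-p_g-q_g&\ge-C+s_1&&\text{for each non-terminal gate $g$},\\
0&\ge-1+s_j&&\text{for each $j\in[J]$ (the \emph{guard} rows)}.
\end{align*}
Write row $i$ as $\ell_i(z)\ge\alpha_i+\mu_is_{j(i)}$, and let $G_j=\{i:j(i)=j\}$. The test, bias and detector \emph{rows} are the rows of the first terms of those gates. We record three facts, for any $s\le\mathbf 1$ and any optimal dual solution $w$.

(A) \emph{The multipliers of the non-guard rows sum to at most $K$.} The point $\bar z$ with $p=\bar p$ and $q_g=C-2-\bar p_g$ is feasible and has slack at least $1$ in these rows. The Lagrangian
\[
\mathcal L(z)=\cost(z)-\sum_iw_i\big(\ell_i(z)-\alpha_i-\mu_is_{j(i)}\big)
\]
is at least the optimal value, hence at least $0$, for all $z\ge0$. Evaluating it at $\bar z$ gives the claim.

(B) \emph{There is an optimal $z^*$ whose entries sum to less than a number $B$ independent of $s$.} Let $U$ be the largest right-hand side of a term row at $s=\mathbf 1$. Truncating all variables at $U$ preserves feasibility and does not raise the cost. Take $B=NU+1$, where $N$ is the number of variables.

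(C) \emph{The multipliers of test, bias and detector rows lie in $[0,1]$. The bias multiplier of $j$ is $0$ if $s_j<0$. Suppose $s\in[0,1]^J$. Then the bias multiplier is $1$ if $s_j>0$. A test or detector multiplier is $1$ if the first term of its gate is larger than the second, and $0$ if it is smaller.} To see this, note that the variable $p_g$ of a terminal gate occurs only in the rows of its own terms. So their multipliers sum to at most $1$, with equality if $p_g>0$ in some optimal solution. The bias row is slack when $s_j<0$. For $s\in[0,1]^J$, the inequalities $C-q_h\ge p_h+s_1$ show by induction that every feasible point has $p\ge v$. Also $v\le\bar p$, so the point with $p=v$ and $q_g=C-s_1-v_g$ is feasible, and hence optimal. At this point the row of each non-maximal term is slack. Complementary slackness gives the claim.

\medskip\noindent\textbf{Step 3: the game.} The defender has one pure strategy for each variable, and one idle strategy. We identify a mixed strategy with a point $z\ge0$ whose entries sum to at most $B$, by playing each variable's strategy with probability equal to its value divided by $B$. Call this set of points $Z$.

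There is a target for each row $i$. The form $\ell_i$ is plus or minus the sum of a set of variables, where for a guard row we use the plus sign and the empty set. If the sign is plus, target $i$ is covered exactly by the strategies of these variables. If it is minus, it is covered exactly by all other strategies. In both cases $x_i=\ell_i(z)/B+\text{const}$. For $j\le J$, type $j$ values target $i\in G_j$ at
\[
u_{ji}=-(\ell_i(z)-\alpha_i)/\mu_i .
\]
This has the required form, with $b_{ji}=B/\mu_i>0$.

In addition, each type $t\le J$ gets $k_t-1$ private targets, and each type $t>J$ gets $k_t$ private targets. Let $H$ bound the absolute values of the payoffs defined so far. A type has utility $H+2-x_i$ at its private targets, and $-H-1-x_i$ wherever its utility is not yet defined. So in a best response each type attacks all its private targets, and type $j\le J$ spreads one more attack over its best targets in $G_j$. Let $y_i$ be the probability with which row $i$ is attacked by type $j(i)$.

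Since $\sum_tk_t>J$, there is at least one private target. Call it target $0$. It is covered by every strategy except those of the variables $p_g$, so $x_0=1-\cost(z)/B$. The other private targets are never covered. The types are equally likely. Set $a_i=1$ on private targets, $a_i=3/2$ on test and bias rows, and $a_i=4K$ on all other rows. With $w_i=a_iy_i$, the defender's best responses are the minimizers of $\cost(z)-\sum_iw_i\ell_i(z)$ over $Z$.

\medskip\noindent\textbf{Step 4: the equilibria.} Given an equilibrium, define its label by $s_j=-\max_{i\in G_j}u_{ji}$. Then $z$ is feasible for $\mathrm{LP}(s)$, the guard rows give $s\le\mathbf 1$, and $w$ is supported on tight rows. With $z^*$ as in (B),
\[
\mathcal L(z^*)\le\cost(z^*)\le\cost(z)=\mathcal L(z)\le\mathcal L(z^*),
\]
where the last step uses that $z$ is a best response. So $z^*$ minimizes $\mathcal L$ over $Z$. Its entries sum to less than $B$, so it minimizes $\mathcal L$ over all $z\ge0$, with minimum $\cost(z^*)$. Thus $w$ is an optimal dual solution. Moreover $T_j(w):=\sum_{i\in G_j}w_i/a_i=1$ for each $j$.

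Conversely, suppose $s\le\mathbf 1$ and $w$ is dual optimal with all $T_j(w)=1$. By complementary slackness, $z^*$ and $y_i=w_i/a_i$ form an equilibrium with label $s$.

By (A), every optimal dual solution satisfies
\[
T_j(w)=\tfrac23\,(w_{\mathrm{test},j}+w_{\mathrm{bias},j})+\frac{w_{\mathrm{guard},j}}{4K}+\omega_j,\qquad 0\le\omega_j\le\tfrac14 ,
\]
and the guard multiplier vanishes if $s_j<1$. We now apply (C). If $s_j<0$, then $T_j\le11/12$. So every label lies in $[0,1]^J$. For such $s$, if $\phi_j(s)>0$, then $s_j>0$ and $T_j\ge4/3$. If $\phi_j(s)<0$, then $s_j<1$ and $T_j\le11/12$. So every label satisfies $\phi(s)=0$.

For (i), choose $s^1\in(s^0,1)$ with $\phi(s^1)>0$. On $[s^0,s^1]$ the sets of optimal dual solutions are non-empty, convex and uniformly bounded. They have a closed graph, since only the dual objective depends on $s$. The values of $s$ that admit an optimal $w$ with $T_1\le1$ therefore form a closed set, and it contains $s^0$. Those that admit $T_1\ge1$ form a closed set containing $s^1$. The two sets cover the interval, so they meet. At a common point, a convex combination has $T_1=1$ and yields an equilibrium.

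For (ii), set $c_i=\pm4K(K+2)$ on the detector row and $c_i=0$ elsewhere. Guard targets are never covered, so (A) gives $0\le\sum_iY_ia_ix_i\le(K+1)/m$ in every equilibrium. By (C), $\sum_iY_ic_i$ equals $\pm(K+2)/m$ if $s>1/2$, and $0$ if $s<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(c)]
The profiles other than $(k)$ and $(1,1)$ are those with $m\ge2$ and $\sum_tk_t>2$. Given $F$ as in Theorem \ref{thm:mehta}, let
\[
\phi(s)=3s-\mathbf 1-F(\clip(3s-\mathbf 1)),
\]
with $\clip$ applied to each coordinate. This map is outward, and $\phi(s)=0$ implies that $3s-\mathbf 1$ is a fixed point of $F$. Apply Lemma \ref{lem:embed} with $J=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(d)]
Take a CNF formula on $N$ variables. Let $\xi_1=\clip(4s-2)$ and $\xi_{l+1}=\min\{2\xi_l,2-2\xi_l\}$. Give variable $l$ the value $\xi_l$ and its negation the value $1-\xi_l$. Let $\psi(s)$ be the minimum, over the clauses, of the largest value of a literal in the clause. The function
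\[
\phi(s)=\max\Big\{s-\tfrac78,\ \min\big\{s-\tfrac14,\ \tfrac12+2^{-N-2}-\psi(s)\big\}\Big\}
\]
is outward and has a linear circuit of polynomial size. Apply Lemma \ref{lem:embed} with $J=1$.

If $\psi(s)>1/2$ for some $s$, rounding the $\xi_l$ satisfies the formula. So for an unsatisfiable formula the only zero of $\phi$ is $1/4$, and this is the label of every equilibrium.

Given a satisfying assignment, put $\xi_{N+1}=1/2$ and work backwards. Let $\xi_l=1-\xi_{l+1}/2$ if variable $l$ is true, and $\xi_l=\xi_{l+1}/2$ otherwise. Each $\xi_{l+1}$ is at distance at least $2^{-N}$ from $0$ and $1$, so every true literal has value at least $1/2+2^{-N-1}$. Hence $\phi(s^0)<0$ at $s^0=(\xi_1+2)/4\in(\frac12,\frac34)$. By (i), some equilibrium has label above $1/2$. By (ii), the best equilibrium, or the worst in the alternative version, has label at least $1/2$. Its label therefore decides satisfiability.
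\end{proof}

\section{Consequences of the Two Theorems}
Together with Xu's result for the profile $(1)$, Theorem \ref{thm:general} gives the exact range of the equivalence.

\begin{corollary}
Fix a profile, and assume that PPAD-hard problems have no polynomial-time algorithms. A polynomial-time reduction from Nash equilibrium to DBR that is valid for all set systems exists if and only if the profile is $(k)$ or $(1,1)$. For the best or worst Nash equilibrium, such a reduction exists if and only if the profile is $(1)$.
\end{corollary}

For the matching and flow models of \cite{xu}, DBR is polynomial. So an equilibrium against two types with one attack each can be found in polynomial time. The set system of Proposition \ref{prop:partition} is a matching model with one resource per pair, so matching models become PPAD-hard when the number of types is unbounded.

For uniform matroids with many types, the best Nash equilibrium is polynomial, whereas the Stackelberg equilibrium is strongly NP-hard \cite{lck}. The hard instances of \cite{lck} have $a_i=0$ for all $i$, and then the two solution concepts coincide. So the positivity assumption in Theorem \ref{thm:uniform}(b) cannot be dropped unless $\mathrm{P}=\mathrm{NP}$.

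\section{Conclusions and Discussions}
With one attacker and one attack, the complexity of Nash equilibria is governed by optimization over the defender's set system. We have determined which richer attackers preserve this for all set systems, and shown that uniform matroids remain tractable against all of them.

Several questions remain. The algorithm of Theorem \ref{thm:uniform} is polynomial in the bit length, and we do not know a strongly polynomial one. Proposition \ref{prop:partition} uses many blocks, so it does not cover partition matroids with a fixed number of blocks. Finally, our hardness proofs for fixed profiles use exponentially large payoffs and exact equilibria. They do not address coarse approximations.

\end{document}
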